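# Probability measures, Lévy measures and Borel summability in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Away from the origin, the law of a Lévy process at time $t$ has a formal power series in $t$, with coefficients built from the Lévy measure. The series diverges already for symmetric stable laws of index between one and two. We determine when the law is nevertheless its Borel sum. For symmetric processes in $\mathbb R^d$, and for a wider class containing all normal variance–mean mixtures, this happens if and only if there is no Gaussian component and the Lévy measure satisfies an explicit smoothness condition. For an arbitrary Lévy process, the same condition is equivalent to convergence of the Borel transform near zero. For stable-like densities of index $\alpha$, the critical smoothness is Gevrey order $2/\alpha$. A subordinated Brownian motion has a summable series exactly when the subordinator has no drift.

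*Keywords:* Borel summation; Gevrey class; Lévy density; small-time expansion; subordination

## 1. Introduction

Let $\{X_t\}_{t\ge0}$ be a Lévy process in $\mathbb R^d$. Write $P(dx;t)$ for the law of $X_t$ and $p(x;t)$ for its density, when there is one. We have $\mathrm E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where

$$\psi(\xi)=-ib\cdot\xi+\tfrac12\,\xi\cdot Q\xi+\int\bigl(1-e^{i\xi\cdot x}+i\xi\cdot x\,1_{\{|x|\le1\}}\bigr)U(dx).\tag{1}$$

Away from the origin, $P(dx;t)$ equals $tU(dx)$ to first order. This is the first term of a formal series

$$P(dx;t)\sim\sum_{n\ge1}\frac{t^n}{n!}U_n(dx),\qquad p(x;t)\sim\sum_{n\ge1}\frac{t^n}{n!}u_n(x),\tag{2}$$

whose coefficients are renormalized convolution powers of $U$.

Barndorff-Nielsen and Hubalek (2008) proposed to calculate $P$ from $U$ by means of (2). They gave three methods for finding the coefficients, and proved convergence for a class of subordinators with analytic Lévy density. They left open the case of processes in $\mathbb R^d$ and, in particular, that of subordinated Brownian motions.

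In such generality the series need not converge. For the symmetric stable law of index $1<\alpha<2$ it diverges for every $t\ne0$. One can still ask whether it determines the law. We answer this for Borel's method, that is, for the formula

$$p(x;t)=\int_0^\infty e^{-s}B(x,st)\,ds,\qquad B(x,s)=\sum_{n\ge1}\frac{u_n(x)}{(n!)^2}s^n,\tag{3}$$

where $B(x,\cdot)$ is continued analytically along the positive half-line.

Put $\omega(\xi)=(1+|\psi(\xi)|)^{1/2}$. The decisive condition on the Lévy measure is that, for some constant $K$,

$$\Bigl|\int e^{i\xi\cdot x}\prod_{j=1}^k\bigl(e^{ih_j\cdot x}-1\bigr)U(dx)\Bigr|\le K^k\,k!\,\omega(\xi)^{2-k}\tag{S}$$

for all $k\ge3$, $\xi\in\mathbb R^d$ and $|h_1|,\dots,|h_k|\le1$. Our main result concerns processes with

$$(\operatorname{Im}\psi)^2\le C(1+\operatorname{Re}\psi).\tag{P}$$

These include all symmetric processes and all Brownian motions with drift run at the time of a subordinator. Theorem 3 states:

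> *Under* (P), *the law of $X_t$ away from the origin is the Borel sum of* (2) *if and only if $Q=0$ and* (S) *holds.*

Here laws are integrated against a class of test functions described in Section 2.2, and no density, moment or scaling assumption is made. Summability outside one ball, however large, turns out to imply summability outside every ball and for all $t>0$.

Three further results complete the picture. For *every* Lévy process, (S) is equivalent to the bound $C^n(n!)^2$ on the coefficients (Theorem 2). Under mild growth conditions, (S) gives (3) pointwise (Theorem 4). If $\psi$ is analytic in a cone, an imaginary part of order $|\xi|$ is allowed (Theorem 5). Some restriction on asymmetry is unavoidable, and we do not have a criterion for summability when (P) fails.

We turn to earlier work. The leading small-time behavior of densities was studied by Léandre (1987) and Picard (1997). Expansions of finite order are due to Rüschendorf and Woerner (2002), Figueroa-López and Houdré (2009) and Figueroa-López *et al.* (2012). Marchal (2009) showed that other terms can appear when $U$ is rough. For the isotropic stable kernel, Dong *et al.* (2021) proved Gevrey bounds of order $\alpha$ in time, and hence analyticity at $t=0$ for $\alpha\le1$. Borel summation in time has been studied for the heat equation (Lutz *et al.* (1999), Hargé (2013)). It has also been applied to perturbation series of a different kind for convolution semigroups (Gottschalk *et al.* (2008), Hamdiken and Smii (2026)). Apart from explicit examples, we know of no earlier result on the summation of (2) when it diverges.

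Two of our tools are borrowed. Passing from a heat equation to a wave equation is a classical device; see Kannai (1977) and Cheeger *et al.* (1982). Cutoff functions with finitely many controlled derivatives go back to Ehrenpreis; see Hörmander (1990), Sections 1.4 and 8.4.

Section 2 gives an example and fixes the definitions. The theorems are stated and proved in Section 3 and applied in Section 4. The technical lemmas are collected in the Appendix.

## 2. Initial remarks

### 2.1. A motivating example: the symmetric stable law

For $d=1$ and $\psi(\xi)=|\xi|^\alpha$, the coefficients are

$$u_n(x)=\frac{(-1)^{n+1}}{\pi}\,\Gamma(n\alpha+1)\sin\Bigl(\frac{n\pi\alpha}2\Bigr)|x|^{-1-n\alpha}.$$

The series (2) converges for all $t$ if $\alpha<1$, for $|t|<|x|$ if $\alpha=1$, and only for $t=0$ if $1<\alpha<2$. In all three cases $B(x,\cdot)$ is entire, and Theorem 5 gives (3). For $\alpha=2$ every coefficient vanishes, so the series carries no information. Thus convergence breaks down at index one, while summability survives until a Gaussian component appears.

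### 2.2. Coefficients and Borel sums

For $r>0$, let $\mathcal F_r$ be the space of functions

$$f(x)=\int e^{i\xi\cdot x}\mu(d\xi)$$

that vanish for $|x|\le r$, where $\mu$ is a finite complex measure. It is a Banach space when $\|f\|$ is the total variation of $\mu$. It contains the space $\mathcal D_r$ of smooth functions with compact support in $\{|x|>r\}$. The letter $\mu$ always denotes the measure belonging to $f$.

We have $\mathrm Ef(X_t)=\int e^{-t\psi}d\mu$. For $f\in\mathcal D_r$, the $n$th derivative at $t=0$ is

$$U_n(f)=\int(-\psi)^n\,d\mu .$$

This defines the coefficients in (2) as distributions on $\mathbb R^d\setminus\{0\}$, with $U_1=U$.

A function $g$ on an interval $(0,T)$ is the *Borel sum* of $\sum a_nt^n/n!$ if the following hold (cf. Hardy (1949)):

- the series $\sum a_ns^n/(n!)^2$ converges near $0$;
- its sum has an analytic continuation $B$ along $[0,\infty)$;
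- $g(t)=\int_0^\infty e^{-s}B(st)\,ds$ for $0<t<T$, with absolute convergence.

By Watson's lemma, the series is then the asymptotic expansion of $g$ at $0$.

For $g(t)=e^{-t\lambda}$ we get $B(s)=J(s\lambda)$, where $J(\lambda)=\sum(-\lambda)^n/(n!)^2=J_0(2\sqrt\lambda)$. We write $s=\tau^2/4$ throughout. For complex $\lambda$ and $\tau$,

$$\int_0^\infty e^{-s}J(s\lambda)\,ds=e^{-\lambda},\qquad|J(s\lambda)|=|J_0(\tau\sqrt\lambda)|\le e^{|\operatorname{Im}(\tau\sqrt\lambda)|}.\tag{4}$$

Condition (P) implies $|\operatorname{Im}\sqrt\psi|\le\kappa$ for some constant $\kappa$. Indeed, if $\sqrt\psi=y+iy'$, then $y\ge|y'|$ and $4y^2y'^2\le C(1+y^2)$. So under (P) the function

$$B_f(s)=\int J(s\psi)\,d\mu\qquad(s\ge0)$$

is continuous, and

$$|B_f(s)|\le e^{\kappa\tau}\|f\|,\qquad\mathrm Ef(X_t)=\int_0^\infty e^{-s}B_f(st)\,ds\quad(t>0).\tag{5}$$

By uniqueness of Laplace transforms, $\mathrm Ef(X_t)$ is therefore a Borel sum if and only if $B_f$ is analytic on $[0,\infty)$.

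### 2.3. Elementary estimates

From (1),

$$\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)=\xi\cdot Q\eta-\int(e^{i\xi\cdot x}-1)(e^{i\eta\cdot x}-1)U(dx).\tag{6}$$

The Cauchy–Schwarz inequality gives

$$|\psi(\xi+\eta)-\psi(\xi)|\le|\psi(\eta)|+2|\psi(\xi)|^{1/2}|\psi(\eta)|^{1/2}.\tag{7}$$

Hence $|\psi|^{1/2}$ is subadditive, and for some constant $L$,

$$|\omega(\xi+\eta)-\omega(\xi)|\le|\psi(\eta)|^{1/2}\le L(1+|\eta|).\tag{8}$$

By dominated convergence, $\psi(\xi)=\frac12\xi\cdot Q\xi+o(|\xi|^2)$ as $|\xi|\to\infty$.

Let $\Delta_hg(\xi)=g(\xi+h)-g(\xi)$, and let $\Delta^k$ stand for any product $\Delta_{h_1}\cdots\Delta_{h_k}$ with all $|h_j|\le1$. For $k\ge3$, the integral in (S) is $-\Delta^k\psi(\xi)$. For every Lévy process,

$$|\psi|\le\omega^2,\qquad|\Delta^1\psi|\le C\omega,\qquad|\Delta^k\psi|\le C2^k\quad(k\ge2).\tag{9}$$

Lemma A.3 shows that (S) is equivalent to the following property. In it, and below, $z$ ranges over $\mathbb C^d$ and $\eta$ over $\mathbb R^d$.

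**(A)** There are $a,A>0$ such that, whenever $w=\omega(\xi)\ge A$, some holomorphic function $\Psi$ on $\{|z|<aw\}$ satisfies

$$|\Psi(z)|\le Aw^2,\qquad|\Psi(\eta)-\psi(\xi+\eta)|\le Aw^2e^{-aw}\qquad(|z|,|\eta|<aw).$$

Since $\omega(\xi)=O(|\xi|)$, a convenient sufficient condition for (A) is analyticity in a cone:

**(C)** There are $a,A>0$ such that, for $|\xi|\ge A$, the function $\psi(\xi+\cdot)$ extends holomorphically to $\{|z|<a|\xi|\}$ and is bounded there by $A\omega(\xi)^2$.

### 2.4. Further points

- Suppose $X$ is symmetric and $Q=0$. Let $U^\varepsilon$ be the restriction of $U$ to $\{|x|>\varepsilon\}$, with mass $c(\varepsilon)$. The corresponding exponents increase to $\psi$ as $\varepsilon\downarrow0$, so $(U^\varepsilon-c(\varepsilon)\delta_0)^{*n}\to U_n$ on $\mathcal D_r$. This is the first method of Barndorff-Nielsen and Hubalek (2008), who asked when the limit in $\varepsilon$ can be interchanged with the summation over $n$. Theorem 3 says when it can, if the final sum is taken in Borel's sense.

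- The function $J_0(\tau\sqrt\psi)$ is an average of wave propagators $\cos(\tau'\sqrt\psi)$ with $0\le\tau'\le\tau$. A Gaussian component carries singularities away from the origin at positive speed. Without one, the speed of high frequencies tends to zero. This is the reason for the condition $Q=0$.

- The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the process and on $r$.

## 3. Main results

We take up three questions in turn.

- How fast do the coefficients grow, and how accurate are the partial sums?
- When is the law the Borel sum of its series?
- When does (3) hold pointwise for the density?

### 3.1. The size of the coefficients

A bound on $U_n$ outside a ball means that $\psi^n$ is close to an entire function of fixed exponential type. The key step is to show that this function has no zeros in a large complex ball, so that we can take its $n$th root.

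Fix $\xi$ with $w=\omega(\xi)$ large, and put $\lambda(\eta)=\psi(\xi+\eta)/\psi(\xi)$. By (7) and (8), there are constants $a_0\in(0,1]$ and $C_0\ge1$, independent of $\xi$, such that

$$|\lambda(\eta)-1|\le\tfrac1{10}\quad(|\eta|\le a_0w),\qquad|\lambda(\eta)|^{1/2}\le Y(\eta):=C_0(1+|\eta|/w)\quad(\eta\in\mathbb R^d).\tag{10}$$

We say that a function is *of type $r$* if it is the Fourier transform of a distribution supported in $\{|x|\le r\}$. Such a function is entire, and is bounded by a polynomial in $|z|$ times $e^{r|\operatorname{Im}z|}$.

**Proposition 1.** *Suppose there are $r,\delta,C>0$ with the following property. Whenever $w=\omega(\xi)$ is large enough and $n=\lfloor\delta w\rfloor$, there are functions $\Phi_n,\dots,\Phi_{3n}$ of type $r$ such that*

$$|\Phi_j(\eta)-\lambda(\eta)^j|\le10^{-4n}\quad(|\eta|\le w),\qquad|\Phi_j(\eta)|\le CY(\eta)^{2j}\quad(\eta\in\mathbb R^d).\tag{11}$$

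*Then* (A), *and hence* (S), *holds.*

**Proof.** We first bound $\Phi_j$ at complex points. Let $z=\eta+iye$, with $|z|\le w$, $y\ge0$ and $e$ a real unit vector. The function

$$\zeta\mapsto\Phi_j(\eta+\zeta e)\,e^{ir\zeta}(1-i\zeta/w)^{-2j}$$

is holomorphic and of polynomial growth in the upper half-plane. On the real axis it is bounded by $C(3C_0)^{2j}$. By the Phragmén–Lindelöf theorem, the same bound holds at $\zeta=iy$. Hence

$$|\Phi_j(z)|\le C(6C_0)^{2j}e^{rw}\qquad(|z|\le w).\tag{12}$$

Next we construct an approximate reciprocal of $\Phi_n$. Consider the polynomial

$$R(\lambda)=\sum_{l=2n}^{4n}\binom{4n}{l}\lambda^{l-n}(1-\lambda)^{4n-l}=\sum_{j=n}^{3n}c_j\lambda^j,$$

and note that $\sum|c_j|\le81^n$. For $|\lambda-1|\le\frac1{10}$, the binomial theorem gives

$$|1-\lambda^nR(\lambda)|\le16^n(1.1)^{2n}10^{-2n}\le5^{-n},$$

and so $|R(\lambda)|\le2(0.9)^{-n}$.

Put $\Phi^*=\sum c_j\Phi_j$. For $|\eta|\le a_0w$, (10) and (11) give $|\Phi^*-R(\lambda)|\le100^{-n}$ and $|\Phi_n|\le2(1.1)^n$. Therefore, at these real points,

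$$|\Phi_n\Phi^*-1|\le2(0.011)^n+2(10^{-4}/0.9)^n+5^{-n}\le e^{-n}$$

once $n\ge3$.

By (12), there is a constant $C_1$, independent of $\xi$, such that both $|\Phi_n|$ and $|\Phi_n\Phi^*-1|$ are at most $e^{C_1n}$ for $|z|\le w$. Lemma A.2 now yields

$$|\Phi_n(z)\Phi^*(z)-1|\le e^{-n/2}<1\qquad\text{for }|z|<a_1w,\quad a_1=\frac{a_0}{6(C_1+1)}.$$

Thus $\Phi_n$ has no zeros in this ball.

Take the holomorphic logarithm of $\Phi_n$ that has its principal value at $0$, and put

$$\Psi=\psi(\xi)\exp(n^{-1}\log\Phi_n).$$

Then $|\Psi|\le e^{C_1}w^2$. At real points of the ball, $\Phi_n=\lambda^n(1+\rho)$ with $|\rho|\le e^{-n}$. By continuity, $\log\Phi_n=n\log\lambda+\log(1+\rho)$ there, with principal values on the right. Hence $\Psi(\eta)=\psi(\xi+\eta)(1+\rho)^{1/n}$, which differs from $\psi(\xi+\eta)$ by at most $Cw^2e^{-n}$. This is (A). $\square$

**Theorem 2.** *For an arbitrary Lévy process, the following are equivalent.*

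(i) *For some $r>0$ there is a constant $C$ such that $|U_n(f)|\le C^n(n!)^2\|f\|$ for all $n\ge1$ and $f\in\mathcal D_r$.*

(ii) *Such a bound holds for every $r>0$.*

(iii) *The Lévy measure satisfies* (S).

*Suppose these hold and $|\operatorname{Im}\psi|\le C(1+\operatorname{Re}\psi)$. Then for every $r>0$ and $f\in\mathcal F_r$, the function $\mathrm Ef(X_t)$ is smooth in $t\ge0$. Writing $U_n(f)$ for its derivatives at $0$, we have*

$$\Bigl|\mathrm Ef(X_t)-\sum_{n=1}^{N-1}\frac{t^n}{n!}U_n(f)\Bigr|\le C^NN!\,t^N\|f\|\qquad(N\ge1,\ t>0).\tag{13}$$

Taking $N$ close to $1/(Ct)$ leaves an error $O(e^{-c/t})$. A Gaussian component is allowed in this theorem.

**Proof.** Assume (i). The measures $\mu$ belonging to $\mathcal D_r$ form a subspace of $L^1(\mathbb R^d)$. By the Hahn–Banach theorem, there is $G_j\in L^\infty$, bounded by $C^j(j!)^2$, such that $\psi^j-G_j$ annihilates this subspace. So $\psi^j-G_j$ agrees almost everywhere with a function $F_j$ of type $r$. By continuity, $|\psi^j-F_j|\le C^j(j!)^2$ on all of $\mathbb R^d$.

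Put $\Phi_j(z)=F_j(\xi+z)/\psi(\xi)^j$. For large $w$ we have $|\psi(\xi)|\ge w^2/2$. For $n=\lfloor\delta w\rfloor$ and $n\le j\le3n$, it follows that

$$|\Phi_j(\eta)-\lambda(\eta)^j|\le(2Cj^2/w^2)^j\le(18C\delta^2)^j\qquad(\eta\in\mathbb R^d).$$

For small $\delta$ this gives (11), and Proposition 1 yields (iii).

Assume (iii) and fix $r$. We use the partition of unity $(\beta_k)_{k\ge k_0}$ of Lemma A.5, with $H(\lambda)=\lambda^n$. Since $M_k(H)\le(32\cdot4^k)^n$, we obtain

$$\sum_k\Bigl|\int\beta_k\psi^nd\mu\Bigr|\le C^n\|f\|\Bigl(1+\sum_{k>k_0}4^{kn}e^{-c2^k}\Bigr)\le C^n(n!)^2\|f\|.\tag{14}$$

The last step uses $y^{2n}\le(2n)!\,(2/c)^{2n}e^{cy/2}$. This proves (ii), which implies (i).

Under the additional assumption, $\operatorname{Re}\psi\ge c\omega^2$ when $\omega$ is large. If $\varepsilon$ in Lemma A.5 is small, the discs defining $M_k$ lie in the right half-plane. So (14) also holds with $\psi^ne^{-t\psi}$ in place of $\psi^n$, with bounds on the terms that do not depend on $t\ge0$. The series $\mathrm Ef(X_t)=\sum_k\int\beta_ke^{-t\psi}d\mu$ can therefore be differentiated term by term. Its $N$th derivative is at most $C^N(N!)^2\|f\|$, and Taylor's formula gives (13). $\square$

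### 3.2. Borel summability

**Theorem 3.** *Suppose* (P) *holds. Then the following are equivalent.*

(i) *There is $r>0$ such that, for every $f\in\mathcal F_r$, the function $\mathrm Ef(X_t)$ is the Borel sum of some power series on some interval $(0,T)$.*

(ii) *For every $r>0$ and $f\in\mathcal F_r$, the function $\mathrm Ef(X_t)$ is the Borel sum of $\sum_{n\ge1}U_n(f)t^n/n!$ on $(0,\infty)$.*

(iii) *$Q=0$ and the Lévy measure satisfies* (S).

**Proof.** Assume (iii). Apply Lemma A.5 with $\varepsilon=1/4$ and $H(\lambda)=J(s\lambda)$. Let $\xi\in E_k$ and $|\lambda-\psi(\xi)|\le\varepsilon_k\omega(\xi)^2$. For a suitable branch of the square root,

$$|\sqrt\lambda-\sqrt{\psi(\xi)}|\le2\varepsilon_k\omega(\xi),\qquad|\sqrt\lambda|\le2\omega(\xi).$$

Since $\omega\le2^{k+2}$ on $E_k$, (4) gives

$$M_k(H)\le\exp\{\kappa|\tau|+8\varepsilon_k|\tau|2^k+8|\operatorname{Im}\tau|2^k\}.$$

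With the constant $c$ of that lemma, we get for $|\operatorname{Im}\tau|\le c/16$ that

$$e^{-c2^k}M_k(H)\le\exp\{\kappa|\tau|+(8\varepsilon_k|\tau|-c/2)2^k\}.\tag{15}$$

Because $Q=0$, we have $\varepsilon_k\to0$. So the series $\sum_k\int\beta_kJ(s\psi)\,d\mu$ converges locally uniformly in this strip. Its terms are even entire functions of $\tau$, so its sum is holomorphic in $s=\tau^2/4$ on a neighborhood of $[0,\infty)$. On that half-line the sum is $B_f$. Its Taylor coefficients at $0$ are $\sum_k\int\beta_k(-\psi)^nd\mu/(n!)^2=U_n(f)/(n!)^2$. Together with (5), this proves (ii), which implies (i).

Assume (i). Then $B_f$ is analytic on $[0,\infty)$ for every $f\in\mathcal F_r$. Each functional $f\mapsto B_f^{(n)}(s)$ is a pointwise limit of difference quotients, so it is bounded by the Banach–Steinhaus theorem. The closed sets

$$\{f:|B_f^{(n)}(0)|\le l^{\,n+1}n!\text{ for all }n\},\qquad l=1,2,\dots,$$

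cover $\mathcal F_r$. By Baire's theorem one of them contains a ball, and so $|B_f^{(n)}(0)|\le C^{n+1}n!\,\|f\|$. For $f\in\mathcal D_r$, Watson's lemma gives $B_f^{(n)}(0)=U_n(f)/n!$. Theorem 2 now yields (S).

It remains to exclude $Q\ne0$. Suppose $e$ is a unit vector with $e\cdot Qe>0$, and put $v=Qe/\sqrt{2e\cdot Qe}$. Fix $\tau>2r/|v|$. Along the ray through $e$, the function $\operatorname{Re}\sqrt\psi$ is continuous and tends to infinity. So we can choose $\xi_j\to\infty$ on this ray such that $z_j=\sqrt{\psi(\xi_j)}$ satisfies

$$\tau\operatorname{Re}z_j-3\pi/4\in2\pi\mathbb Z.$$

Passing to a subsequence, we may assume $\tau\operatorname{Im}z_j\to y\in\mathbb R$.

Put $z_j(\eta)=\sqrt{\psi(\xi_j+\eta)}$. For fixed $\eta$, the integral in (6) is $o(|\xi|)$ by the Cauchy–Schwarz inequality. Hence

$$z_j(\eta)-z_j\to v\cdot\eta.$$

Let $\chi(x)=\int e^{i\eta\cdot x}\check\chi(\eta)\,d\eta$ be smooth, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. The functions $f_j(x)=(1-\chi(x))e^{i\xi_j\cdot x}$ are bounded in $\mathcal F_r$, and

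$$\frac d{d\tau}B_{f_j}(\tau^2/4)=-z_jJ_1(\tau z_j)+\int z_j(\eta)J_1(\tau z_j(\eta))\,\check\chi(\eta)\,d\eta.\tag{16}$$

As $\operatorname{Re}\zeta\to\infty$ with $\operatorname{Im}\zeta$ bounded, $J_1(\zeta)=\sqrt{2/(\pi\zeta)}\,(\cos(\zeta-3\pi/4)+o(1))$. With (8), this shows that $|z_j(\eta)J_1(\tau z_j(\eta))|\le C|z_j|^{1/2}(1+|\eta|)^{1/2}$. By dominated convergence, (16) divided by $\sqrt{z_j}$ tends to

$$\sqrt{\frac2{\pi\tau}}\Bigl(-\cosh y+\tfrac12e^{-y}\chi(\tau v)+\tfrac12e^{y}\chi(-\tau v)\Bigr)=-\sqrt{\frac2{\pi\tau}}\cosh y\ne0.$$

So (16) is unbounded in $j$. This contradicts the boundedness of $f\mapsto B_f'(\tau^2/4)$. Hence $Q=0$. $\square$

### 3.3. Pointwise summation of densities

**Theorem 4.** *Suppose* (P) *holds, $X_1$ has a finite moment of some positive order, and*

$$c|\xi|^{\alpha}\le|\psi(\xi)|\le C|\xi|^{\alpha'}\qquad\text{for large }|\xi|,$$

*where $0<\alpha\le\alpha'<2$. Then* (S) *holds if and only if, for some $r>0$, the $U_n$ have densities on $\{|x|>r\}$ with*

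$$|u_n(x)|\le C^n(n!)^2\qquad(n\ge1,\ |x|>r).\tag{17}$$

*In that case* (17) *holds for every $r>0$, the $u_n$ are continuous on $\mathbb R^d\setminus\{0\}$, and* (3) *holds for all $x\ne0$ and $t>0$.*

**Proof.** Assume (S) and fix $r$. With the partition used in the proof of Theorem 3, put

$$B_k(x,s)=(2\pi)^{-d}\int\beta_k(\xi)J(s\psi(\xi))e^{-ix\cdot\xi}\,d\xi.\tag{18}$$

The volume of $E_k$ is at most $C2^{2dk/\alpha}$. By Lemma A.5 and (15), $B=\sum_kB_k$ converges locally uniformly in the strip $|\operatorname{Im}\tau|<c/16$, uniformly for $|x|\ge r$. Write its Taylor coefficients in $s$ as $u_n(x)/(n!)^2$. Then $u_n$ is continuous and satisfies (17) by Cauchy's estimates. Integrating against $f\in\mathcal D_r$ shows that $u_n$ is the density of $U_n$.

Now let $\tau\ge0$. By Lemma A.5, $\varepsilon_k\le C2^{-\gamma k}$ for some $\gamma>0$. By (15), the terms with $8\varepsilon_k\tau\le c/4$ contribute at most $Ce^{\kappa\tau}$ in total. For the other terms, $2^k\le C(1+\tau)^{1/\gamma}$, and we use $|J(s\psi)|\le e^{\kappa\tau}$ directly in (18). Thus

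$$\sum_k|B_k(x,s)|\le C(1+\tau)^Ce^{\kappa\tau}.$$

We may therefore integrate term by term, and (4) gives

$$\int_0^\infty e^{-s}B(x,st)\,ds=\sum_k(2\pi)^{-d}\int\beta_ke^{-t\psi}e^{-ix\cdot\xi}d\xi.\tag{24a}$$

Since $\operatorname{Re}\psi\ge c|\xi|^\alpha$ for large $|\xi|$, the right-hand side is $p(x;t)$.

Conversely, assume (17) for some $r$. We verify (11). Let $n=\lfloor\delta w\rfloor$ with $\delta\le1$, and let $n\le j\le3n$. Put $\ell=e^{Dn}$, where $D>0$ will be chosen shortly, and let $Z$ be a standard normal vector.

Multiply the distribution whose Fourier transform is $\psi^j$ by $e^{-|x|^2/(2\ell^2)}$. The product has Fourier transform $\mathrm E\psi(\cdot+Z/\ell)^j$. It is the sum of a distribution supported in $\{|x|\le r\}$ and a function of $L^1$ norm at most $(2\pi)^{d/2}\ell^dC^j(j!)^2$. As in the proof of Theorem 2, we obtain $\Phi_j$ of type $r$ with

$$|\Phi_j(\eta)-\mathrm E\lambda(\eta+Z/\ell)^j|\le(2\pi)^{d/2}e^{dDn}(18C\delta^2)^j\qquad(\eta\in\mathbb R^d).\tag{19}$$

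The moment assumption gives $|\psi(h)|^{1/2}\le C|h|^\sigma$ for $|h|\le1$, with some $\sigma\in(0,1/2]$. Together with (8), this shows that $y=|\psi(Z/\ell)/\psi(\xi)|^{1/2}$ satisfies $jy\le C\ell^{-\sigma}(1+|Z|)$. By (7) and (10), with $Y=Y(\eta)$,

$$|\lambda(\eta+Z/\ell)^j-\lambda(\eta)^j|\le2jy(Y+y)^{2j-1}\le2jy\,e^{2jy}Y^{2j}.$$

Taking expectations,

$$|\mathrm E\lambda(\eta+Z/\ell)^j-\lambda(\eta)^j|\le Ce^{-\sigma Dn}Y(\eta)^{2j},\tag{20}$$

with $C$ independent of $D$ and $\delta$. For $|\eta|\le w$ we have $Y^{2j}\le(2C_0)^{6n}$. Choose $D$ so large that (20) is at most $\frac12 10^{-4n}$ for such $\eta$. Then choose $\delta$ so small that (19) is at most $\frac12 10^{-4n}$. Both parts of (11) follow, and Proposition 1 gives (S). $\square$

For exponents that are analytic in a cone, no lower bound on $\psi$ is needed and more asymmetry is allowed.

**Theorem 5.** *Suppose* (C) *holds, and that*

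$$\psi(\xi)=O(|\xi|^2/\log|\xi|),\qquad\operatorname{Im}\psi(\xi)=O(|\xi|)\qquad(|\xi|\to\infty).$$

*Then the $U_n$ have continuous densities on $\mathbb R^d\setminus\{0\}$, and $B(x,\cdot)$ is entire for $x\ne0$. For every $r>0$ there is $T>0$ such that, for $0<t<T$, the law of $X_t$ has the density* (3) *on $\{|x|>r\}$. If, in addition,* (P) *holds and $\psi(\xi)=o(|\xi|^2/\log|\xi|)$, we may take $T=\infty$.*

**Proof.** Use Lemma A.4 with $\Lambda(\xi)=1+|\xi|$, and define $B_k$ by (18). Let $w_k$ be the maximum of $\omega$ on the shell $E_k$.

By (C), $\omega(\xi')\le C\omega(\xi)$ when $|\xi'-\xi|<a|\xi|$. Any two points of $E_k$ are joined by a bounded number of such steps, after a change of sign if $d=1$. Since $\omega$ is even, we get $\omega\ge cw_k$ on $E_k$.

Take $\tilde m(z)=J(s\psi(\xi+z))$ in Lemma A.4. This gives, for $k>k_0$,

$$|B_k(x,s)|\le C2^{dk}\exp(C_2|\tau|w_k-c2^k)\qquad(|x|\ge r,\ \tau\in\mathbb C).\tag{21}$$

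Since $w_k=o(2^k)$, the sum $B=\sum_kB_k$ is entire in $s$. The densities $u_n$ are identified as in the previous proof.

Let $\tau\ge0$. The terms with $C_2\tau w_k\le c2^{k-1}$ have a bounded sum by (21), and $|B_{k_0}|\le Ce^{C\tau}$. For the remaining terms, $2^k/w_k\le C\tau$. As $w_k^2\le C4^k/k$, these terms have $k\le C\tau^2$. On the corresponding shells, wherever $|\psi|\ge1$,

$$|\operatorname{Im}\sqrt\psi|\le\frac{|\operatorname{Im}\psi|}{\sqrt{2|\psi|}}\le\frac{C2^k}{w_k}\le C\tau.$$

Estimating (18) directly by (4), we conclude that $\sum_k|B_k(x,s)|\le Ce^{C\tau^2}=Ce^{s/T}$, where $T=1/(4C)$.

For $t<T$ we may integrate term by term as before. The series $\sum_k(2\pi)^{-d}\int\beta_ke^{-t\psi}e^{-ix\cdot\xi}d\xi$ then converges to the integral in (3), uniformly for $|x|\ge r$. Integrating it against $f\in\mathcal D_r$ gives $\mathrm Ef(X_t)$, so it is the density.

Under the additional assumptions, the remaining terms have $k=o(\tau^2)$ as $\tau\to\infty$, and $|J(s\psi)|\le e^{\kappa\tau}$. The bound becomes $e^{o(s)}$, so every $t>0$ is allowed. $\square$

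## 4. Examples

### 4.1. Stable-like densities and the Gevrey threshold

Let $X$ be symmetric with $Q=0$, and let $0<\alpha<2$. Suppose the Lévy density satisfies

$$|\partial^\gamma u(x)|\le C^{|\gamma|+1}(|\gamma|!)^{2/\alpha}|x|^{-d-\alpha-|\gamma|}\qquad(x\ne0)\tag{22}$$

for all multi-indices $\gamma$. We claim that (S) holds.

We have $\omega(\xi)\le C|\xi|^{\alpha/2}$ for $|\xi|\ge1$. The case $|\xi|\le1$ of (S) follows from (9). For $|\xi|\ge1$, choose a coordinate with $|\xi_l|\ge|\xi|/\sqrt d$, and integrate by parts $N$ times in $x_l$, where

$$N=\lceil\alpha(k-2)/2\rceil\le k-2.$$

The $j$th derivative of the product in (S) is at most $2^kk^j\min(1,|x|)^{k-j}$. So there are no boundary terms. By (22) and the Leibniz rule, the $N$th derivative of that product times $u$ is at most

$$C^kk^{2N/\alpha}\min(1,|x|^2)\,|x|^{-d-\alpha}.$$

Now $k^{2N/\alpha}\le C^kk!$ and $|\xi|^{-N}\le C^k\omega(\xi)^{2-k}$. This proves (S), so Theorem 3 applies. If also $u(x)\ge c|x|^{-d-\alpha}$ near $0$, Theorem 4 gives (3) for all $x\ne0$ and $t>0$.

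The exponent $2/\alpha$ is sharp. Suppose $\psi(\xi)\asymp|\xi|^\alpha$ at infinity and (S) holds. Apply Lemma A.4 with $\Lambda=\omega$, $m(\xi)=\xi^\gamma\psi(\xi)$ and $\tilde m(z)=(\xi+z)^\gamma\Psi(z)$. It shows that $U$ has a smooth density with

$$\sup_{|x|\ge r}|\partial^\gamma u(x)|\le C^{|\gamma|+1}\sum_k2^{2k|\gamma|/\alpha+Ck}e^{-c2^k}\le C^{|\gamma|+1}(|\gamma|!)^{2/\alpha}.$$

So Gevrey order $2/\alpha$ is necessary. In particular, summability is destroyed if we add to the isotropic stable Lévy density an even nonnegative bump, supported away from $0$, that is smooth but not of this Gevrey order.

### 4.2. Subordinated Brownian motion

Let $W$ be a standard Brownian motion in $\mathbb R^d$, and let $S$ be an independent subordinator with Laplace exponent $\phi$. Put $X_t=\theta S_t+W_{S_t}$, with $\theta\in\mathbb R^d$. Then

$$\psi(\xi)=\phi(\lambda-i\theta\cdot\xi),\qquad\lambda=|\xi|^2/2.$$

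For $\operatorname{Re}\zeta>0$ we have $\operatorname{Re}\phi(\zeta)\ge\phi(\operatorname{Re}\zeta)$ and $|\phi'(\zeta)|\le\phi'(\operatorname{Re}\zeta)\le\phi(\operatorname{Re}\zeta)/\operatorname{Re}\zeta$. Hence, for $\lambda\ge1$,

$$(\operatorname{Im}\psi)^2\le C\lambda\phi'(\lambda)^2\le C\phi(\lambda)\le C\operatorname{Re}\psi,$$

so (P) holds.

For large $|\xi|$ and $|z|<|\xi|/10$, replacing $\xi$ by $\xi+z$ keeps the argument of $\phi$ within $\lambda/2$ of $\lambda$. On that disc $|\phi|\le2\phi(\lambda)\le2|\psi(\xi)|$. So (C), and hence (S), holds for *every* subordinator. Finally, $Q$ is the drift of $S$ times the identity matrix. Theorems 3 and 5 give the following.

**Corollary 6.** *The process $\theta S_t+W_{S_t}$ has the summability properties of Theorem 3 if and only if $S$ has no drift. If $\phi(\lambda)=o(\lambda/\log\lambda)$ as $\lambda\to\infty$, then* (3) *holds for all $x\ne0$ and $t>0$, with $B(x,\cdot)$ entire.*

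This addresses the question raised in Section 4.4 of Barndorff-Nielsen and Hubalek (2008). The pointwise statement covers the normal inverse Gaussian and variance gamma processes. By Madan and Yor (2008), it also covers the Meixner process and the CGMY processes of every index below $2$. For the normal inverse Gaussian and Meixner laws, the series (2) has a finite radius of convergence, whereas (3) is valid for all times.

### 4.3. Subordination on a manifold

Let $\mathcal L\ge0$ be the Laplace–Beltrami operator of a complete Riemannian manifold. Let $g_1,g_2\in L^2$ have supports at distance greater than $r$. By finite propagation speed (Cheeger *et al.* (1982)), the function

$$f(y)=\langle\cos(y\sqrt{\mathcal L})g_1,g_2\rangle$$

vanishes for $|y|\le r$. So $f\in\mathcal F_r$ on the real line, with $\mu$ the symmetrized spectral measure of $\sqrt{\mathcal L}$. Moreover,

$$\langle e^{-t\phi(\mathcal L)}g_1,g_2\rangle=\int e^{-t\phi(\xi^2)}\mu(d\xi).$$

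By Corollary 6, for every driftless subordinator this function of $t$ is the Borel sum of its Taylor series on $(0,\infty)$. No curvature or analyticity assumption on the metric is needed.

### 4.4. One-sided stable laws

Let $d=1$ and $\psi(\xi)=-(-i\xi)^\alpha$, with $1<\alpha<2$. Then $Q=0$ and (C) holds, so the estimate (13) applies. Each $\psi^n$ is holomorphic and of polynomial growth in the upper half-plane. Hence every $U_n$ vanishes on $x<0$, although $p(x;t)>0$ there. No summation method that assigns the sum $0$ to the zero series can recover this law.

Thus (P) cannot be dropped from Theorem 3. Also, the bound $O(|\xi|)$ in Theorem 5 cannot be replaced by $O(|\xi|^{1+\varepsilon})$ for any $\varepsilon>0$.

## Appendix: Auxiliary results

### A.1. Differences and holomorphic approximation

In the first two lemmas, $g$ is holomorphic and bounded by $M$ on the ball $\{|z|<\rho\}$ in $\mathbb C^d$.

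**Lemma A.1.** *If $k\le\rho/2$, then $|\Delta^kg(0)|\le M(2k/\rho)^k$.*

**Proof.** The difference is the average of $\partial_{h_1}\cdots\partial_{h_k}g(\sum s_jh_j)$ over $s\in[0,1]^k$. Apply Cauchy's estimate in each variable $s_j$, on a disc of radius $\rho/(2k)$. $\square$

**Lemma A.2.** *If $|g|\le\varepsilon M$ at the real points of the ball, where $\varepsilon\le1$, then $|g(z)|\le M\varepsilon^{1-3|z|/\rho}$ for $|z|\le\rho/4$.*

**Proof.** Write $z=\eta+iye$, with $y\ge0$ and $e$ a real unit vector. Consider $\zeta\mapsto g(\eta+\zeta e)$ on the upper half-disc of radius $\rho/2$. The harmonic measure of the semicircle at $iy$ is $(4/\pi)\arctan(2y/\rho)\le3|z|/\rho$. The two-constants theorem gives the claim. $\square$

**Lemma A.3.** *Conditions* (S) *and* (A) *are equivalent.*

**Proof.** Assume (A), and let $w=\omega(\xi)$. If $w\ge A$ and $3\le k\le aw/2$, Lemma A.1 gives

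$$|\Delta^k\psi(\xi)|\le Aw^2\Bigl(\frac{2k}{aw}\Bigr)^k+2^kAw^2e^{-aw}.$$

This is at most $K^kk!\,w^{2-k}$, because $k^k\le e^kk!$ and $e^{-aw}\le k!/(aw)^k$. In all other cases $w\le Ck$, and (S) follows from (9).

Assume (S). Fix $\xi$ with $w=\omega(\xi)$ large. By (8) and (9), there are $K\ge1$ and $\delta>0$, independent of $\xi$, with $8K\delta\le1$ and

$$|\Delta^k\psi(\xi+\eta)|\le K^{k+1}k!\,w^{2-k}\qquad(k\ge0,\ |\eta|\le2\delta w).\tag{23}$$

Put $N=\lfloor\delta w\rfloor$. Let $V$ be the operator that averages over translations by the cube $[0,d^{-1/2}]^d$. Then $I-V$ is an average of operators $-\Delta_h$. Also, $\partial_lV$ is $\sqrt d$ times an average of translates of a first difference.

We use the polynomial identity

$$1=\sum_{j<N}\binom{N+j-1}{j}\bigl[v^N(1-v)^j+v^j(1-v)^N\bigr].$$

It expresses that, in repeated trials, either $N$ successes or $N$ failures occur first. It gives $\psi=g_1+g_2$, where

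$$g_1=\sum_{j<N}\binom{N+j-1}{j}V^N(I-V)^j\psi,\qquad g_2=\sum_{j<N}\binom{N+j-1}{j}V^j(I-V)^N\psi.$$

On the real ball of radius $\delta w$ about $\xi$, (23) gives

$$|g_2|\le4^NK^{N+1}N!\,w^{2-N}\le Kw^22^{-N}.$$

The function $g_1$ is of class $C^N$. Let $|\gamma|=l\le N$. Using $\binom{N+j-1}j\le(2N)^j/j!$ and $(j+l)!\le2^{j+l}j!\,l!$, we get on the same ball

$$|\partial^\gamma g_1|\le Kw^2\,l!\Bigl(\frac{2K\sqrt d}w\Bigr)^l\sum_j\Bigl(\frac{4KN}w\Bigr)^j\le2Kw^2\,l!\Bigl(\frac{2K\sqrt d}w\Bigr)^l.$$

Let $\Psi$ be the Taylor polynomial of $g_1(\xi+\cdot)$ of degree $N-1$. Its homogeneous part of degree $l$ is at most $2Kw^2(2Kd|z|/w)^l$. The remainder at real points obeys the same bound with $l=N$. With $a=\min\{\delta/2,\,1/(4Kd)\}$, we obtain $|\Psi(z)|\le4Kw^2$ and $|\Psi(\eta)-\psi(\xi+\eta)|\le3Kw^22^{-N}$ for $|z|,|\eta|<aw$. This proves (A). $\square$

### A.2. Localization in frequency

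**Lemma A.4.** *Let $\Lambda:\mathbb R^d\to[1,\infty)$ be continuous, with $|\Lambda(\xi+\eta)-\Lambda(\xi)|\le L(1+|\eta|)$. Let $a,r>0$, and put $E_k=\{2^{k-3}\le\Lambda\le2^{k+2}\}$. There is $c>0$ and, for every large $k_0$, a family of smooth functions $(\beta_k)_{k\ge k_0}$ with the following properties.*

(i) *We have $\sum\beta_k=1$ and $\sum|\beta_k|\le4$. The function $\beta_{k_0}$ is supported in $\{\Lambda\le2^{k_0+1}\}$, and $\beta_k$ is supported in $E_k$ for $k>k_0$.*

(ii) *Let $k>k_0$, let $m$ be continuous on $\mathbb R^d$, and let $M>0$. Suppose that for each $\xi\in E_k$ there is a holomorphic $\tilde m$ on $\{|z|<a2^k\}$ with $|\tilde m|\le M$ and $|m(\xi+\eta)-\tilde m(\eta)|\le Me^{-a2^k}$ for $|\eta|<a2^k$. Then, for $f\in\mathcal F_r$ and $|x|\ge r$,*

$$\Bigl|\int\beta_km\,d\mu\Bigr|\le3Me^{-c2^k}\|f\|,\qquad\Bigl|\int\beta_km\,e^{-ix\cdot\xi}d\xi\Bigr|\le3Me^{-c2^k}\operatorname{vol}(E_k),\tag{24}$$

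*the second provided the volume is finite.*

**Proof.** Let $\varphi$ be a smooth even probability density supported in the unit ball. Put

$$q(x)=1-\int e^{ih\cdot x}\varphi(h)\,dh,\qquad D=-\int\Delta_h\,\varphi(h)\,dh.$$

Then $q>0$ off the origin. Let $\chi$ be smooth, supported in $\{|x|<r\}$ and equal to $1$ near $0$. Put $g=(1-\chi)/q$. Since $g-1$ is a Schwartz function, $g$ is the Fourier transform of a measure of total variation at most $\Theta$, for some $\Theta\ge1$.

For $f\in\mathcal F_r$ and every $N$ we have $f=q^N\cdot g^Nf$. Multiplication by $q$ corresponds to applying $D$ on the Fourier side. So for bounded continuous $F$, integrable in the second inequality,

$$\Bigl|\int F\,d\mu\Bigr|\le\Theta^N\|D^NF\|_\infty\|f\|,\qquad\Bigl|\int Fe^{-ix\cdot\xi}d\xi\Bigr|\le\Theta^N\|D^NF\|_{1}\quad(|x|\ge r).\tag{25}$$

Choose $\ell$ with $\|\nabla\varphi\|_1/\ell\le1/(4\Theta)$, and let $\varphi_\ell=\ell^{-d}\varphi(\cdot/\ell)$. Put $N_k=\lceil\delta2^k\rceil$, with $\delta$ so small that, for all large $k$,

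$$L(1+(1+\ell)N_k)\le2^{k-3},\qquad8\Theta N_k\le a2^k,\qquad(4\Theta)^{N_k}\le e^{a2^k}.$$

Define $\theta_k=1_{\{\Lambda\le2^k\}}*\varphi_\ell^{*N_k}$. It equals $1$ where $\Lambda\le2^{k-1}$ and $0$ where $\Lambda>2^{k+1}$. Put $\beta_{k_0}=\theta_{k_0}$ and $\beta_k=\theta_k-\theta_{k-1}$ for $k>k_0$. Then $|\beta_k|\le1$, and for $k>k_0$ the support of $\beta_k$ lies in $\{2^{k-2}\le\Lambda\le2^{k+1}\}$. This gives (i).

Let $N=N_{k-1}$. Placing each difference on a separate convolution factor, we get $|\Delta^j\beta_k|\le2(4\Theta)^{-j}$ for $j\le N$. Lemma A.1 gives $|\Delta^j\tilde m(0)|\le M(4\Theta)^{-j}$ for $j\le N$.

The function $D^N(\beta_km)$ vanishes outside $E_k$. At $\xi\in E_k$, split $m(\xi+\cdot)$ into $\tilde m$ and the error term. The Leibniz rule for differences gives

$$|D^N(\beta_km)(\xi)|\le2M(2\Theta)^{-N}+2^NMe^{-a2^k}\le3M(2\Theta)^{-N}.$$

Inserting this in (25) proves (24), with $c=(\delta\log2)/2$. $\square$

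**Lemma A.5.** *Suppose* (S) *holds, and let $r>0$ and $0<\varepsilon<1$. There are a partition $(\beta_k)$ as in Lemma A.4 with $\Lambda=\omega$, and numbers $\varepsilon_k\le\varepsilon$, such that* (24) *holds for every entire function $H$ and $k>k_0$, with $m=H(\psi)$ and*

$$M=M_k(H):=\sup\{|H(\lambda)|:|\lambda-\psi(\xi)|\le\varepsilon_k\omega(\xi)^2\text{ for some }\xi\in E_k\}.$$

*If $Q=0$, then $\varepsilon_k\to0$. If $\psi(\xi)=O(|\xi|^{\alpha'})$ with $0<\alpha'<2$, then $\varepsilon_k=O(2^{-\gamma k})$ for some $\gamma>0$.*

**Proof.** By Lemma A.3 we have (A), and we may assume $a\le1$. Let $\xi\in E_k$ and $w=\omega(\xi)$, with $k$ large. Put $a'=\min\{a/6,\,a\varepsilon/(8A)\}$. By Schwarz's lemma, $|\Psi(z)-\Psi(0)|\le\varepsilon w^2/4$ for $|z|<a'w$. Hence

$$|\Psi(z)-\psi(\xi)|\le\tfrac12\varepsilon_kw^2,\qquad|\psi(\xi+\eta)-\psi(\xi)|\le\tfrac12\varepsilon_kw^2\qquad(|z|,|\eta|<a'w)\tag{26}$$

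holds with $\varepsilon_k=\varepsilon$.

Suppose $Q=0$. Then

$$v(w)=w^{-1}\Bigl(1+\sup_{|\eta|\le w}|\psi(\eta)|^{1/2}\Bigr)$$

tends to $0$ as $w\to\infty$. By (7) and (A), both $\psi(\xi+\eta)$ and $\Psi(\eta)$ are within $Cv(w)w^2$ of $\psi(\xi)$ for $|\eta|<aw$. Lemma A.2 gives $|\Psi(z)-\psi(\xi)|\le Cv(w)^{1/2}w^2$ for $|z|<aw/6$. So (26) holds with

$$\varepsilon_k=\min\Bigl\{\varepsilon,\ C\sup_{2^{k-3}\le w\le2^{k+2}}v(w)^{1/2}\Bigr\}.$$

These numbers decay as stated.

In either case, $\varepsilon_kw^2\ge2$ for large $k$. By Cauchy's estimate, $|H'|\le M$ on the disc of radius $\frac12\varepsilon_kw^2$ about $\psi(\xi)$. Put $\tilde m=H(\Psi)$. By (26) and (A), for $|z|,|\eta|<a'w$,

$$|\tilde m(z)|\le M,\qquad|H(\psi(\xi+\eta))-\tilde m(\eta)|\le MAw^2e^{-aw}.$$

Since $w\ge2^{k-3}$, Lemma A.4 applies for large $k_0$, with $a'/8$ in place of $a$. $\square$
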